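# SHARP MINIMAL ESCAPE VELOCITIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ and $A$ be self-adjoint operators satisfying Mourre's inequality $i[H,A]\ge\theta>0$ on an energy interval. Hunziker, Sigal and Soffer showed that, with $n\ge2$ bounded commutators, the part of an orbit left in $A\le\vartheta t$, $\vartheta<\theta$, is $O(t^{-m})$ for all $m<n-1$. We prove this with $m=n-1$ for every real $n>1$, and find the optimal rate for general moduli of smoothness. We also reach the velocity $\theta$ itself: the part at distance $d$ behind the front $A=\theta t$ is $O(td^{-n}+\exp(-cd^{3/2}t^{-1/2}))$, and both terms occur in examples. For $n=1$ the minimal velocity estimate is false. Finally, we determine the moduli of smoothness for which Mourre's inequality forces absolutely continuous spectrum. They are those satisfying a square Dini condition, which is weaker than the classical condition $\mathcal C^{1,1}(A)$.

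## 1. INTRODUCTION

The model case is a Schrödinger operator together with the generator of dilations,

$$H=\tfrac12p^2+V(x),\qquad A=\tfrac12(p\cdot x+x\cdot p)\qquad\text{on }L^2(\mathbb R^\ell).\tag{1.1}$$

Here $V$ is real and has relative bound less than 1 with respect to $\frac12p^2$. For many potentials $i[H,A]$ is at least some $\theta>0$ on states with energy in an open interval $\Delta$. The mean value of $A$ then grows at least like $\theta t$. A minimal velocity estimate bounds the part of the state that stays behind.

The problem makes sense for any pair $(H,A)$ of self-adjoint operators. We use Mourre's inequality [Mou] in the form

$$f(H)\,i[h(H),A]\,f(H)\ge\theta f(H)^2\tag{1.2}$$

for all real $f,h\in C_0^\infty(\Delta)$ with $h(\lambda)=\lambda$ near $\operatorname{supp}f$. Let $\chi^\pm$ be the characteristic functions of the closed half-lines $\mathbb R^\pm$. For a fixed $g\in C_0^\infty(\Delta)$ put

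$$\Gamma(t,d)=\sup_{a\in\mathbb R}\big\|\chi^-(A-a-\theta t+d)\,e^{-iHt}g(H)\,\chi^+(A-a)\big\|.$$

Theorem 1.1 of Hunziker, Sigal and Soffer [HSS] states that

$$\Gamma(t,(\theta-\vartheta)t)\le Ct^{-m}\qquad(0<\vartheta<\theta,\ m<n-1),\tag{1.3}$$

provided the operators $f(H)$ have $n\ge2$ bounded commutators with $A$. This leaves open the true rate, the behavior near the front, and the least regularity needed. We answer these three questions.

For a bounded operator $X$ write

$$X(s)=e^{isA}Xe^{-isA},\qquad\delta_sX=X(s)-X,\qquad X'=i[A,X].$$

As usual, $X\in C^1(A)$ means that $X'$ is bounded. A *gauge of order $k$*, where $k\ge2$ is an integer, is a positive nondecreasing function $\omega$ on $(0,1]$ such that $\varepsilon^{-k}\omega(\varepsilon)$ is nonincreasing and $\omega(\varepsilon)=o(\varepsilon)$ as $\varepsilon\to0$. Our regularity hypothesis is

$$f(H)\in C^1(A),\qquad\|\delta_\varepsilon^kf(H)\|\le C_f\,\omega(\varepsilon)\qquad\text{for all }f\in C_0^\infty(\Delta).\tag{$R_\omega$}$$

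For real $n>1$ we write $(R_n)$ for the case $\omega(\varepsilon)=\varepsilon^n$, $k=\lceil n\rceil$. If $n$ is an integer, $(R_n)$ follows from the hypothesis of [HSS].

**Theorem 1.1.** *Assume (1.2) and $(R_\omega)$, and let $g\in C_0^\infty(\Delta)$.*

*(i) For every $\vartheta<\theta$, uniformly in $t\ge1$ and $a\in\mathbb R$,*

$$\big\|\chi^-(A-a-\vartheta t)\,e^{-iHt}g(H)\,\chi^+(A-a)\big\|\le C\,t\,\omega(1/t).\tag{1.4}$$

*Under $(R_n)$ the right side is $Ct^{-(n-1)}$.*

*(ii) Under $(R_n)$ there are $C,c>0$ such that for all $t,d\ge1$*

$$\Gamma(t,d)\le C\Big(t\,d^{-n}+\exp\big(-c\,d^{3/2}t^{-1/2}\big)\Big).\tag{1.5}$$

Thus orbits stay ahead of $A=\theta t$, with the exact Mourre constant, up to a layer of width $t^{1/\min(n,3)}$.

**Remarks**

*One commutator.* The class $C^1_u(A)$ is defined by norm differentiability of $X(s)$. It implies $\|\delta_\varepsilon^2X\|=o(\varepsilon)$. For a given $g$ the proof uses only finitely many functions $f$, so in this class a suitable gauge always exists. Hence (1.4) gives a rate in Richard's theorem [Ric] that the left side tends to zero.

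*Maximal velocity.* The proof of Theorem 1.1 does not use the sign of $\theta$. Replacing $A$ by $-A$ turns an upper bound on $i[H,A]$ into a maximal velocity estimate with the same errors.

The same improvement holds in configuration space, where [HSS, Theorem 1.2] has the exponents $m<n-1$.

**Theorem 1.2.** *Let $H,A$ be given by (1.1), and assume (1.2) and $(R_n)$. For $g\in C_0^\infty(\Delta)$, $0<v<\sqrt\theta$ and $a\in\mathbb R$,*

$$\big\|\chi^-(|x|-vt)\,e^{-iHt}g(H)\,\chi^+(A-a)\big\|\le Ct^{-(n-1)}\qquad(t\ge1).$$

We return to general pairs and ask which rates in (1.4) exclude singular spectrum. The classical answer rests on the limiting absorption principle. It requires the class $\mathcal C^{1,1}(A)$, which corresponds to $\int_0^1\omega(\varepsilon)\varepsilon^{-2}d\varepsilon<\infty$ and is optimal for that principle [ABG, Chapter 7 and Appendix 7.B]. For absolute continuity less is needed.

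**Theorem 1.3.** *Assume (1.2) with $\theta>0$, $(R_\omega)$, and*

$$\int_0^1\Big(\frac{\omega(\varepsilon)}{\varepsilon}\Big)^2\frac{d\varepsilon}{\varepsilon}<\infty.\tag{1.6}$$

*Then the spectrum of $H$ in $\Delta$ is purely absolutely continuous. Moreover, $t\mapsto(\psi,e^{-iHt}\psi)$ is square integrable whenever $\psi=g(H)\varphi$, $g\in C_0^\infty(\Delta)$, and $\varphi$ has bounded spectral support with respect to $A$.*

*Potentials.* By Lemma 3.2, the pair (1.1) satisfies $(R_\omega)$ if $\omega$ has order 2 and $|V(x)|\le C\omega(1/\langle x\rangle)$. Since $\langle x\rangle V(x)\to0$, the operator $f(H)(i[H,A]-2H)f(H)$ is compact. So (1.2) holds with $\theta>0$ near each positive energy that is not an eigenvalue. Eigenvalues are countable and the negative spectrum is discrete. Hence, in every dimension, $H$ has no singular continuous spectrum if

$$|V(x)|\le C\langle x\rangle^{-1}\big(\log(1+\langle x\rangle)\big)^{-\gamma},\qquad\gamma>\tfrac12.$$

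The usual short-range condition requires $\gamma>1$. On the half-line more is known [Kis].

The last result shows that Theorems 1.1 and 1.3 are sharp.

**Theorem 1.4.** *There are pairs $(H,A)$ satisfying (1.2) with $\Delta=\mathbb R$ and $\theta>0$ that have the following properties.*

*(a) For any given gauge $\omega$: $(R_\omega)$ holds, and for each $g\ne0$ we have $\Gamma(t,d)\ge c\,t\,\omega(1/d)$ whenever $t,d$ are large and $t\,\omega(1/d)$ is small.*

*(b) $(R_n)$ holds for all $n$, and for every $r>0$*

$$\liminf_{t\to\infty}\Gamma(t,rt^{1/3})\ge|g(0)|\operatorname{Ai}(r+2).$$

*(c) For any given gauge violating (1.6): $(R_\omega)$ holds, $H$ is of class $C^1_u(A)$, and the spectrum of $H$ is purely singular continuous.*

*(d) $f(H)\in C^1(A)$ for all $f\in C_0^\infty(\mathbb R)$, but for every $\psi\neq0$ and every $\vartheta>0$*

$$\limsup_{t\to\infty}\|\chi^-(A-\vartheta t)e^{-iHt}\psi\|>0.$$

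Part (a) shows that (1.4) and the first term of (1.5) are optimal. Since $\log\operatorname{Ai}(r)\sim-\frac23r^{3/2}$, part (b) does the same for the second term, apart from the value of $c$. By (c), condition (1.6) cannot be weakened. By (d), $\omega(\varepsilon)=o(\varepsilon)$ cannot be relaxed to $O(\varepsilon)$, even for a single orbit. These examples are not of the form (1.1), and we claim no optimality within that subclass.

Section 2 contains the proofs. They rely on approximation by operators of finite bandwidth, which is described in Section 3.

We close with notes on earlier work. Minimal velocity estimates go back to Sigal and Soffer [SiSo] and were developed in [Ski] and [HSS]. Richard [Ric] and Golénia and Mandich [GoMa] studied the class $C^1_u(A)$ and pointed out that absence of singular continuous spectrum had not been established there. In [GoMa] it is also asked whether the Kato-type local decay estimate holds in this class. Theorem 1.4(c) answers both questions negatively, since that estimate implies absolute continuity. Regularity localized in energy appears in [Sah].

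Boutet de Monvel, Georgescu and Sahbani [BGS] obtained optimal resolvent smoothness under Hölder–Zygmund hypotheses, and from it optimal decay estimates with a fixed spectral cut in $A$; see also [Kru]. We take from them the idea of regularizing $H$ along the group of $A$ and then translating it in the imaginary direction. Here it is applied to the propagator and a moving cut. Exponential weights go back to [CoTh] and give maximal velocity bounds for analytic Hamiltonians in [SiWu]. Splitting a Hamiltonian by range is familiar from long-range Lieb–Robinson bounds [FGCG]. Condition (1.6) is analogous to Carleson's condition for quasiconformal boundary maps [Car]. The example in (c) is modeled on Pearson's sparse potentials [Pea] and their $\ell^2$ threshold [KLS].

## 2. PROOFS

Throughout, $N$ runs over $1,2,4,\dots$, and $X_N$ is the approximation of $X$ given by Lemma 3.1. Operator remainders $O(\cdot)$ are meant in norm. Constants may depend on $H,A,g,\omega$, but not on the parameters $N,\mu,\nu,t,d$.

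Choose a real $\zeta\in C_0^\infty(\Delta)$ equal to 1 on $\operatorname{supp}g$, and a real $h\in C_0^\infty(\Delta)$ with $h(\lambda)=\lambda$ near $\operatorname{supp}\zeta$. Put

$$G=g(H),\qquad T=h(H),\qquad B=i[T,A]=-T',$$

$$\eta_1=\sin\big(\tfrac\pi2\zeta(H)\big),\qquad\eta_2=\cos\big(\tfrac\pi2\zeta(H)\big),\qquad K=(\|B\|+|\theta|)\,\eta_2^2.$$

Up to additive constants, $G,T,\eta_1,\eta_2,K$ are covered by $(R_\omega)$. Differentiating $\eta_1^2+\eta_2^2=1$ shows that the bounded operator

$$S=i(\eta_1\eta_1'+\eta_2\eta_2')$$

is self-adjoint. Differentiating $[T,\eta_j]=0$ gives $[T,\eta_j']=[B,\eta_j]$. With (1.2) we obtain an inequality on the whole space, without loss in the constant:

$$B-i[T,S]+K=\eta_1B\eta_1+\eta_2B\eta_2+K\ge\theta.\tag{2.1}$$

For $0<\nu\le1$ define

$$L=T-i\nu K,\qquad L_N=T_N-i\nu\big(K_N+\|K-K_N\|\big).$$

Both $e^{-itL}$ and $e^{-itL_N}$ are contractions for $t\ge0$. Also

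$$\|L-L_N\|\le C\omega(1/N),\qquad e^{-itL}G=e^{-iHt}G,\tag{2.2}$$

the latter because $L$ is a function of $H$ that equals $H$ on $\operatorname{supp}g$. Everything rests on the next lemma.

**Lemma 2.1.** *There is a function $\sigma\ge0$, with $\sigma(\nu)\to0$ as $\nu\to0$, such that*

$$\|e^{-itL_N(i\mu)}\|\le Ce^{-\mu(\theta-\sigma(\nu))t}\qquad\big(t\ge0,\ \ 1/N\le\mu\le\min(2/N,\nu)\big).\tag{2.3}$$

*Under $(R_n)$ one can take $\sigma(\nu)=C\nu^{q-1}$, where $q=\min(n,3)$.*

**Proof.** Set

$$e_0=\omega(1/N),\qquad e_2=\mu^2(\|T_N''\|+\|K_N''\|),\qquad e_3=\mu^3\|T_N'''\|.$$

Write $L_N(i\mu)=P-iQ$ with $P,Q$ self-adjoint. By (3.3) and Lemma 3.1,

$$P=T+O(e_0+e_2+\nu\mu),\qquad Q=\nu K-\mu T_N'+O(e_0+\nu e_2+e_3),\qquad\|Q\|\le C\nu.$$

Let $Z$ be self-adjoint with $\|Z\|\le\|S\|$, and put $Y=e^{\mu Z}L_N(i\mu)e^{-\mu Z}$. Expand $Y$ in commutators with $Z$. The terms $[Z,[Z,P]]$ and $i[Z,Q]$ are self-adjoint, so they do not contribute to $\operatorname{Im}Y$. Hence

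$$-\operatorname{Im}Y=Q-i\mu[P,Z]+O(\mu^3+\mu^2\|Q\|).$$

Since $K\ge0$ and $\mu\le\nu$, it follows that

$$-\operatorname{Im}Y\ge\mu\big(-T_N'-i[T,Z]+K\big)-C(e_0+\nu e_2+e_3+\nu\mu^2).\tag{2.4}$$

It suffices to show that $-\operatorname{Im}Y\ge\mu(\theta-\sigma(\nu))$. This bounds $e^{-itY}$, and $\|e^{\pm\mu Z}\|\le e^{\|S\|}$.

Under $(R_n)$ take $Z=S$. By (3.6),

$$-T_N'=B+O(\mu^{n-1}),\qquad e_0\le\mu^n,\qquad e_2\le C\mu^{\min(n,2)},\qquad e_3\le C\mu^q.$$

Now (2.1) and (2.4) give the claim with $\sigma(\nu)=C\nu^{q-1}$.

For a general gauge, $e_0,e_2,e_3$ are $o(\mu)$ by (3.5). Take $Z=\mu^{-1}\int_0^\mu S(s)\,ds$. Conjugate (2.1) by $e^{isA}$ and average over $0\le s\le\mu$. We have $T(s)=T+O(\mu)$, $K(s)=K+O(\mu)$, and

$$\mu^{-1}\int_0^\mu B(s)\,ds=-\mu^{-1}\delta_\mu T=-T_N'+O\big((e_0+e_2)/\mu\big).$$

Thus $-T_N'-i[T,Z]+K\ge\theta-o(1)$ as $\mu\to0$, and (2.4) gives the claim. $\square$

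**Proof of Theorem 1.1.** Let $t,d\ge1$. We first show that, for dyadic $N_0$,

$$\sigma(1/N_0)\,t\le d/2\quad\Longrightarrow\quad\Gamma(t,d)\le C\big(e^{-d/(2N_0)}+t\,\omega(1/d)\big),\tag{2.5}$$

with $C$ independent of $N_0$. This is trivial if $N_0>d$. Otherwise let $N_1$ be the largest dyadic number not exceeding $d$. Take $\nu=1/N_0$ and $U_N=e^{-itL_N}G_N$, and write

$$e^{-iHt}G=U_{N_0}+\sum_{N_0\le N<N_1}(U_{2N}-U_N)+(e^{-itL}G-U_{N_1}).$$

By (2.2) and Duhamel's formula, the last term has norm at most $Ct\,\omega(1/d)$.

Each of the other terms gets its own weight $\mu=1/N$. The operators $L_{2N}-L_N$ and $G_{2N}-G_N$ have bandwidth at most $2N$ and norm $O(\omega(1/N))$. By (3.1), their values at $i\mu$ are also $O(\omega(1/N))$. We continue the identity

$$U_{2N}-U_N=e^{-itL_{2N}}(G_{2N}-G_N)-i\int_0^te^{-i(t-\tau)L_{2N}}(L_{2N}-L_N)e^{-i\tau L_N}G_N\,d\tau$$

to $i\mu$. Lemma 2.1 applies to both propagators and yields

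$$\|(U_{2N}-U_N)(i\mu)\|\le Ct\,\omega(1/N)\,e^{-\mu(\theta-\sigma(\nu))t}.$$

Likewise $\|U_{N_0}(i\nu)\|\le Ce^{-\nu(\theta-\sigma(\nu))t}$. Now apply (3.2) with $b=a+\theta t-d$:

$$\Gamma(t,d)\le Ce^{-d/(2N_0)}+Ct\sum_{N\le d}\omega(1/N)e^{-d/(2N)}+Ct\,\omega(1/d).$$

Since $\omega(1/N)\le(d/N)^k\omega(1/d)$, the dyadic sum is $O(\omega(1/d))$. This proves (2.5).

For (i), take $d=(\theta-\vartheta)t$ and fix $N_0$ with $\sigma(1/N_0)\le(\theta-\vartheta)/2$. For large $t$ we have $\omega(1/d)\le C\omega(1/t)$, and the exponential term is negligible because $\omega(1/t)\ge\omega(1)t^{-k}$. For bounded $t$ there is nothing to prove.

For (ii), take the smallest $N_0$ allowed in (2.5). Either $N_0=1$ or $N_0\le C(t/d)^{1/(q-1)}$. Hence

$$e^{-d/(2N_0)}\le e^{-d/2}+\exp\big(-c(d^q/t)^{1/(q-1)}\big).$$

The first term is $O(d^{-n})$. If $n\ge3$, the second is the exponential in (1.5). If $n<3$, it is $O(td^{-n})$. $\square$

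**Proof of Theorem 1.2.** We use a propagation observable of the type introduced in [HSS]. Fix $\vartheta$ with $v^2<\vartheta<\theta$. Choose a real $u\in C_0^\infty((v^2-\vartheta,0))$ with $\int u^2=1$, and put $f(y)=\int_y^\infty u^2$.

For large $t$ and $0\le\tau\le t$, let $\Phi_\tau$ and $u_\tau$ denote $f$ and $u$ evaluated at $t^{-2}(x^2-\vartheta\tau^2)$. Then $\Phi_t=1$ on $|x|\le vt$. There is an $\alpha>0$ such that $\Phi_\tau=0$ for $\tau\le\alpha t$.

Let $\psi_\tau=e^{-iH\tau}G\chi^+(A-a)\varphi$ with $\|\varphi\|=1$. From $i[H,\Phi_\tau]=-2t^{-2}u_\tau Au_\tau$ we get

$$\begin{aligned}\partial_\tau(\psi_\tau,\Phi_\tau\psi_\tau)&=2t^{-2}\big(u_\tau\psi_\tau,(\vartheta\tau-A)u_\tau\psi_\tau\big)\\&\le2t^{-2}\int_0^\infty\|\chi^-(A-\vartheta\tau+r)u_\tau\psi_\tau\|^2\,dr.\end{aligned}\tag{2.6}$$

For $\tau\ge\alpha t$ put $d=\frac12(a+(\theta-\vartheta)\tau+r)$, so that $d\ge c(t+r)$. The point $\vartheta\tau-r$ lies at distance $2d$ behind $a+\theta\tau$. Split $\psi_\tau$ spectrally with respect to $A$ at the midpoint. The lower part has norm at most $\Gamma(\tau,d)$.

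The commutators of $u_\tau$ with $A$ are, up to phases, the functions $(x\cdot\nabla)^ju_\tau$. These are bounded uniformly in $\tau\le t$. So by (3.7) the upper part contributes $O(d^{-n})$. With (1.5),

$$\|\chi^-(A-\vartheta\tau+r)u_\tau\psi_\tau\|\le Ct\,(t+r)^{-n}.$$

Thus (2.6) is $O(t^{1-2n})$. Integrating over $\alpha t\le\tau\le t$ gives $(\psi_t,\Phi_t\psi_t)\le Ct^{2-2n}$. $\square$

**Proof of Theorem 1.3.** Let $\psi=G\varphi$ be as in the theorem. Constants may now depend on $\varphi$. Fix $N_0$ with $\sigma(1/N_0)\le\theta/2$, and let $\nu=1/N_0$. For $z=\lambda+iy$ with $0<y\le1/N_0$ put

$$u(z)=(H-z)^{-1}\psi,\qquad m_N=\|u(\lambda+i/N)\|,\qquad\rho_N=N\omega(1/N).$$

Note that $(L-z)u(z)=\psi$. Condition (1.6) is equivalent to $\sum_N\rho_N^2<\infty$.

We first show that $u(z)$ is almost outgoing:

$$\|\chi^-(A)u(z)\|\le C\,\Sigma(z),\qquad\Sigma(z)=1+\sum_{N_0\le N\le1/y}\rho_N(1+m_N).\tag{2.7}$$

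Let $v_N=(L_N-z)^{-1}G_N\varphi$. For $N_0\le N\le1/y$ and $\mu=1/N$, Lemma 2.1 shows that $L_N(i\mu)-z$ and $L_{2N}(i\mu)-z$ have inverses of norm $O(N)$. Apply (3.2) to $e^{-itL_N}G_N$ and take the Laplace transform in $t$:

$$\chi^-(A)v_N=\chi^-(A)e^{\mu A}w_N,\qquad w_N=(L_N(i\mu)-z)^{-1}G_N(i\mu)e^{-\mu A}\varphi.$$

The analogous formula holds for $v_{2N}$ with the same $\mu$. Now

$$G_N(i\mu)e^{-\mu A}\varphi=\psi+O(1/N),\qquad(L_N(i\mu)-z)\,u(\lambda+i/N)=\psi+O(m_N/N).$$

Subtracting and applying the inverse gives $\|w_N\|\le C(1+m_N)$. The resolvent identity then yields

$$\|\chi^-(A)(v_{2N}-v_N)\|\le CN\big(\|(L_{2N}-L_N)(i\mu)\|\,\|w_N\|+\|(G_{2N}-G_N)(i\mu)\|\big)\le C\rho_N(1+m_N).$$

Also $\|\chi^-(A)v_{N_0}\|\le C$. For the largest dyadic $N\le1/y$ we use

$$u(z)-v_N=(L_N-z)^{-1}\big((L_N-L)u(z)+(G-G_N)\varphi\big).$$

Here $\|(L_N-z)^{-1}\|\le2N$ and $\|u(z)\|\le2m_N$, so this term is $O(\rho_N(1+m_N))$ as well. Summation proves (2.7).

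The pair $(-H,-A)$ satisfies the same hypotheses on $-\Delta$. We may choose $N_0$ to serve for both pairs. Since $\|u(\bar z)\|=\|u(z)\|$, we also get $\|\chi^+(A)u(\bar z)\|\le C\Sigma(z)$. The derivative of $F(z)=(\psi,u(z))$ is $(u(\bar z),u(z))$. Splitting this inner product at $A=0$ gives

$$|F'(z)|\le C\,\|u(z)\|\,\Sigma(z).\tag{2.8}$$

Next put

$$I(y)=\pi\int_0^\infty e^{-2yt}|(\psi,e^{-iHt}\psi)|^2\,dt.$$

This is a nonincreasing function. By Plancherel's theorem and $\operatorname{Im}F(z)=y\|u(z)\|^2$,

$$I(y)=y^2\int\|u(\lambda+iy)\|^4\,d\lambda,\qquad I''(y)=2\int|F'(\lambda+iy)|^2\,d\lambda.$$

Let $J$ be a bounded interval containing $\operatorname{supp}g$ in its interior. The part of the last integral outside $J$ is bounded uniformly in $y$. For $N\le1/y$, monotonicity of $I$ gives

$$\|1+m_N\|_{L^4(J)}\le CN^{1/2}(1+I(y))^{1/4}.$$

So (2.8) and Hölder's inequality imply

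$$I''(y)\le Cy^{-2}r(y)^2(1+I(y)),\qquad r(y)=y^{1/2}\Big(1+\sum_{N\le1/y}N^{1/2}\rho_N\Big).$$

On dyadic intervals, $r$ is bounded by the convolution of a square summable sequence with a geometric one. Hence $\int_0^1r(y)^2\,dy/y<\infty$. For $y<y_0\le1/N_0$, Taylor's formula at $y_0$ gives

$$I(y)\le I(y_0)+y_0|I'(y_0)|+C(1+I(y))\int_0^{y_0}r(s)^2\,\frac{ds}{s}.$$

Choose $y_0$ so small that the coefficient of $1+I(y)$ is at most $\frac12$. Then $I(y)$ stays bounded as $y\to0$.

Thus the spectral measure of $\psi$ has a square integrable Fourier transform, and it is absolutely continuous. Such vectors $\psi$ are dense in the spectral subspace of $\Delta$. $\square$

**Proof of Theorem 1.4.** In all examples $A=x$ on $L^2(\mathbb R)$, or on a direct sum of copies of this space.

*(a)* Let $D_j=2^j$, $\beta_j=\omega(1/D_j)$, $v_j=1+\beta_jD_j$, and

$$H=\bigoplus_{j\ge1}\big(v_jp+\beta_j\sin(D_jp)\big).$$

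Then (1.2) holds with $\theta=1$, and $(R_\omega)$ holds by Lemma 3.2.

Given a large $d$, work in the summand with $4d\le D_j<8d$ and drop the index $j$. Note that $\beta$ is comparable to $\omega(1/d)$. Choose $\lambda$ with $g(\lambda)\ne0$ and a normalized $\phi\in C_0^\infty((0,1))$, and put

$$\varphi(x)=d^{-1/2}\phi(x/d)e^{i\lambda x/v},\qquad\varphi_1=g(vp)\varphi.$$

As $d\to\infty$, $\|\varphi_1\|\to|g(\lambda)|$. The part of $\varphi_1$ outside $(-d/2,3d/2)$ is $O(d^{-k})=O(\beta)$. Furthermore

$$e^{-iHt}g(H)\varphi=e^{-ivtp}\Big(1-\frac{\beta t}2\big(e^{iDp}-e^{-iDp}\big)\Big)\varphi_1+O\big(\beta+(\beta t)^2\big).$$

Suppose $\beta t\le\frac14$. Up to $O(\beta)$, the term containing $e^{iDp}$ is supported in $x<t-d$ and the other two in $x>t-d$. Therefore

$$\Gamma(t,d)\ge\tfrac14|g(\lambda)|\beta t-C\beta-C(\beta t)^2,$$

which proves (a).

*(b)* Let $H=h_0(p)$ with $h_0(p)=p+p^3/3$. Then $\theta=1$ and $(R_n)$ holds for all $n$. A translation and a scaling give

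$$\Gamma(t,rt^{1/3})=\big\|\chi^-(x+r)\,e^{-ip^3/3}\,g(h_0(t^{-1/3}p))\,\chi^+(x)\big\|.$$

The factor containing $g$ tends strongly to $g(0)$. The kernel of $e^{-ip^3/3}$ is $\operatorname{Ai}(y-x)$, and $\operatorname{Ai}$ is positive and decreasing on $\mathbb R^+$. Testing with the characteristic functions of $(0,1)$ and $(-r-1,-r)$ proves (b).

*The model for (c) and (d).* For $j\ge1$ let

$$R_j=4^j,\qquad I_j=(R_j,2R_j),\qquad0\le\gamma_j\le\tfrac1{12}.$$

Note that $-I_j=I_j-3R_j$. Let $H=p+V$, where

$$(V\psi)(x)=\frac{\gamma_j}{R_j}\,\psi(x\mp3R_j)\quad\text{for }x\in\pm I_j,$$

and $V\psi=0$ elsewhere. Then $\|V'\|\le\frac14$, so $\frac34\le i[H,A]\le\frac54$ and $f(H)\in C^1(A)$.

The evolution is found by the method of characteristics. Waves move to the right at unit speed. The amplitudes at $x\in I_j$ and at $x-3R_j$ cross their intervals together, and a complete crossing multiplies this pair by

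$$\begin{pmatrix}c_j&-is_j\\-is_j&c_j\end{pmatrix},\qquad c_j=\cos\gamma_j,\quad s_j=\sin\gamma_j.\tag{2.9}$$

*(c)* Take $\gamma_j=\kappa R_j\,\omega(1/R_j)$ with a small $\kappa>0$. Lemma 3.2 gives $(R_\omega)$. Since $\gamma_j\to0$, $V(s)$ is $C^1$ in norm, so $H$ is of class $C^1_u(A)$. There are no eigenvalues, by the virial theorem. Since (1.6) fails,

$$\Lambda_j:=\sum_{l\le j}s_l^2\to\infty.$$

Let $U=e^{-iH}$. Take a unit vector $e\in L^2(0,1)$ and put $e_m=e(\cdot-m)$. Outside the coupled intervals $U$ shifts $e_m$ to $e_{m+1}$. With $R=R_j$, (2.9) gives

$$U^{R+1}e_{R-1}=c_je_{2R}-is_je_{-R},\qquad U^{R+1}e_{-2R-1}=-is_je_{2R}+c_je_{-R}.$$

Solve for $e_{2R}$ and $e_{-2R-1}$, and shift them outward by $2R-1$. By induction, $e_{R_j-1}=P_j(U)e$ and $e_{-R_j}=Q_j(U)e$, where the Laurent polynomials $P_j,Q_j$ are defined by $P_1=z^3$, $Q_1=z^{-4}$ and

$$P_{j+1}=c_j^{-1}z^{2R-1}(z^{R+1}P_j+is_jQ_j),\qquad Q_{j+1}=c_j^{-1}z^{1-2R}(z^{-R-1}Q_j-is_jP_j).$$

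This is a form of Szegő's recursion. For $b_j=z^{R_j+1}P_j/Q_j$ it reads

$$b_1=z^{12},\qquad b_{j+1}=z^{9R_j}\frac{b_j+is_j}{1-is_jb_j},\qquad Q_{j+1}=c_j^{-1}z^{-3R_j}(1-is_jb_j)Q_j.$$

So $b_j$ is a finite Blaschke product that vanishes at 0 to order at least $2R_j$. On the unit circle $|b_{j+1}'|\le9R_j+2|b_j'|$, whence $|b_j'|\le6R_j$.

The function $h_j=\log(1-is_jb_j)$ therefore has no Fourier coefficients below $2R_j$. On the circle it satisfies $|h_j|\le2s_j$ and $|h_j'|\le12s_jR_j$. For $l<j$, in $L^2$ of normalized arc length,

$$|(h_j,h_l)|\le\frac{\|h_j\|\,\|h_l'\|}{2R_j}\le12\,s_js_l\,4^{l-j}.$$

It follows that $\|\sum_{l\le j}h_l\|^2\le C\Lambda_j$. On the other hand,

$$\log|Q_{j+1}|\ge\tfrac12\Lambda_j+\operatorname{Re}\sum_{l\le j}h_l.$$

By Chebyshev's inequality, $|Q_{j+1}|\ge e^{\Lambda_j/4}$ outside a set of arc length $O(1/\Lambda_j)$.

Let $\varrho$ be the spectral measure of $U$ in the state $e$. Then $\int|Q_{j+1}|^2d\varrho=\|e_{-R_{j+1}}\|^2=1$. So $\varrho$ has mass at most $e^{-\Lambda_j/2}$ outside a set whose length tends to zero. Hence $\varrho$ is singular.

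Thus the singular subspace of $U$ contains $L^2(0,1)$. By the recursion, it contains $L^2(m,m+1)$ for every integer $m$ such that $(m,m+1)$ lies outside the coupled intervals. If $(m,m+1)\subset I_j$, then $U^{2R_j-m}$ maps vectors supported in this interval or in its translate by $-3R_j$ into

$$L^2(2R_j,2R_j+1)\oplus L^2(-R_j,-R_j+1).$$

So the singular subspace is the whole space, for $U$ and therefore for $H$.

*(d)* Take $\gamma_j=\frac1{12}$ if $j$ is a perfect square, and $\gamma_j=0$ otherwise. Suppose that $\|\chi^-(A-\vartheta t)\psi_t\|\to0$ for a unit vector $\psi$, where $\psi_t=e^{-iHt}\psi$. We may assume $0<\vartheta\le1$. Let $j\to\infty$ through the squares, and put

$$R=R_j,\qquad t=R/100,\qquad y=\vartheta t.$$

For $\phi\in D(A)$ we have $\|Ae^{-iHt}\phi\|\le\|A\phi\|+\frac54t\|\phi\|$. By density,

$$\|\chi^+(A-R)\psi_t\|\le\tfrac1{80}+o(1).$$

So $\psi_t$ is within $\frac1{80}+o(1)$ of its restriction to $(y,R)$. For large $j$ no coupling is active in $y<|x|<R$ or in $2R<|x|<4R$. After the further time $2R-y$, this restriction has crossed $I_j$. By (2.9), a copy of it multiplied by $-is_j$ then lies in $(-R,-y)$. Therefore

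$$\|\chi^-(A)\psi_{t+2R-y}\|\ge\tfrac{79}{80}\sin\tfrac1{12}-\tfrac1{80}-o(1)>\tfrac1{20},$$

a contradiction. $\square$

## 3. BAND-LIMITED APPROXIMATIONS

A bounded operator $Y$ has *bandwidth at most $N$* if $Y(s)$ extends to an entire function with $\|Y(z)\|\le Ce^{N|\operatorname{Im}z|}$. The Phragmén–Lindelöf and Bernstein inequalities [Boa], applied to matrix elements, give

$$\|Y(z)\|\le e^{N|\operatorname{Im}z|}\|Y\|,\qquad\|Y^{(j)}\|\le N^j\|Y\|.\tag{3.1}$$

The derivatives $Y^{(j)}$ again have bandwidth at most $N$.

Entire continuation commutes with products and exponentials. For any $Y$ with an entire continuation and any $\mu\ge0$,

$$\begin{gathered}\chi^-(A-b)\,Y\,\chi^+(A-a)=\chi^-(A-b)\,e^{\mu A}\,Y(i\mu)\,e^{-\mu A}\,\chi^+(A-a),\\\|\chi^-(A-b)\,Y\,\chi^+(A-a)\|\le e^{\mu(b-a)}\|Y(i\mu)\|.\end{gathered}\tag{3.2}$$

The identity follows by analytic continuation between vectors of bounded spectral support, and it implies the inequality.

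If $Y$ is self-adjoint, so are all $Y^{(j)}$. For bandwidth at most $N$ and $0<\mu\le2/N$, the Taylor series and (3.1) then give

$$\operatorname{Re}Y(i\mu)=Y+O(\mu^2\|Y''\|),\qquad\operatorname{Im}Y(i\mu)=\mu Y'+O(\mu^3\|Y'''\|)=O(\mu\|Y'\|).\tag{3.3}$$

The next lemma is the operator form of the classical approximation theorems of Jackson and Bernstein.

**Lemma 3.1.** *Let $X\in C^1(A)$ satisfy $\|\delta_\varepsilon^kX\|\le C\omega(\varepsilon)$. There are operators $X_N$ of bandwidth at most $N$, self-adjoint if $X$ is, such that*

$$\|X-X_N\|\le C\omega(1/N),\qquad\|X_N'\|\le C,\tag{3.4}$$

$$\|X_N''\|=o(N),\qquad\|X_N'''\|=o(N^2).\tag{3.5}$$

*If $\omega(\varepsilon)=\varepsilon^n$ and $k=\lceil n\rceil$, then*

$$\|X'-X_N'\|\le CN^{1-n},\qquad\|X_N^{(j)}\|\le CN^{\max(j-n,0)}\quad(j=2,3).\tag{3.6}$$

*Moreover, for $r\ge2$ and all $b\in\mathbb R$,*

$$\|\chi^-(A-b)\,X\,\chi^+(A-b-r)\|\le C\omega(1/r).\tag{3.7}$$

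*The constants depend on $X$ only through $\|X\|$, $\|X'\|$ and the constant in the hypothesis.*

**Proof.** Choose a real Schwartz function $\phi$ with $\int\phi=1$ and $\operatorname{supp}\hat\phi\subset(-1,1)$. Define, as a strong integral,

$$X_N=\int\phi(y)\big(1-(-\delta_{y/N})^k\big)X\,dy=\sum_{j=1}^k(-1)^{j+1}\binom kj\int\phi(y)X(jy/N)\,dy.$$

The $j$-th term has bandwidth at most $N/j$. The map $X\mapsto X_N$ is bounded uniformly in $N$, and it commutes with $\delta_s$ and with differentiation. The properties of a gauge give

$$\|\delta_s^kX\|\le C(1+N|s|)^k\omega(1/N)\qquad(s\in\mathbb R).$$

This proves (3.4).

By (3.1), $\|(X_{2M}-X_M)^{(j)}\|\le CM^j\omega(1/M)$. Summing over dyadic $M<N$ gives (3.5), and also the second bound in (3.6) when $j\ne n$. If $j=n$, then $k=n$ and

$$\|X_N^{(n)}\|=\lim_{\varepsilon\to0}\varepsilon^{-n}\|\delta_\varepsilon^nX_N\|\le C.$$

Summing over $M\ge N$ with $j=1$ gives the first bound in (3.6).

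Finally, let $r/2\le N<r$. Letting $\mu\to\infty$ in (3.2) shows that $X_N$ does not contribute to (3.7). So (3.7) follows from (3.4). $\square$

It remains to verify the regularity claimed for the examples and for decaying potentials.

**Lemma 3.2.** *Each of the following implies $(R_\omega)$ with $\Delta=\mathbb R$.*

*(a) $H=H_0+V$, where $e^{isA}H_0e^{-isA}=H_0-sv$ with $v$ bounded. The operator $V$ is an orthogonal sum, over subspaces reducing $A$, of self-adjoint operators $V_j$ of bandwidth at most $D_j$. Here $1\le D_j\to\infty$ and $\|V_j\|\le C\omega(1/D_j)$.*

*(b) $H,A$ are given by (1.1), $\omega$ has order 2, and $|V(x)|\le C\omega(1/\langle x\rangle)$.*

**Proof.** Given $\varepsilon$, put $\Lambda=\varepsilon^{-k}\omega(\varepsilon)\ge\omega(1)$. We replace $V$ by an operator $W$ with $\|V-W\|\le C\omega(\varepsilon)$ and call the resulting Hamiltonian $\tilde H$. Then $\|f(H)-f(\tilde H)\|\le C\omega(\varepsilon)$. So the bound on $\delta_\varepsilon^kf(H)$ follows once we show that

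$$\|f(\tilde H)^{(k)}\|\le C\Lambda.\tag{3.8}$$

In case (a), let $W$ be the sum of the $V_j$ with $D_j\le1/\varepsilon$. For these $j$ and $1\le l\le k$,

$$\|V_j^{(l)}\|\le\|V_j\|^{1-l/k}\big(\|V_j\|D_j^k\big)^{l/k}\le C\Lambda^{l/k}.$$

Hence the $l$-th derivative of $\tilde H(s)=H_0-sv+W(s)$ is $O(\Lambda^{l/k})$. Repeated use of Duhamel's formula gives

$$\|\partial_s^ke^{-i\tau\tilde H(s)}\|\le C(1+|\tau|)^k\Lambda.$$

Integration against $\hat f(\tau)$ yields (3.8). Since $V'$ is bounded, the same formula shows that $f(H)\in C^1(A)$.

In case (b), let $W=V$ on $\langle x\rangle\le1/\varepsilon$ and $W=0$ elsewhere. Then $|\langle x\rangle W|\le C$ and $|\langle x\rangle^2W|\le C\Lambda$. Expand the commutators, letting $A$ act on the test functions. This shows that $\tilde H'$ is $O(1)$ as a map between the Sobolev spaces $\mathsf H^1\to\mathsf H^{-1}$, and that $\tilde H''$ is $O(\Lambda)$ as a map $\mathsf H^2\to\mathsf H^{-2}$. The dilation group preserves these spaces. For $R=(\tilde H-z)^{-1}$ we therefore have

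$$R'=-R\tilde H'R,\qquad R''=2R\tilde H'R\tilde H'R-R\tilde H''R.$$

Thus $\|R''\|\le C\Lambda|\operatorname{Im}z|^{-3}$ for bounded $z$, and the Helffer–Sjöstrand formula gives (3.8). The formula for $R'$, with $V$ in place of $W$, gives $f(H)\in C^1(A)$. $\square$
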